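\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\theequation{\arabic{section}.\arabic{equation}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The complete local symmetry group of Brans-Dicke gravity\\ and the solutions it generates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brans-Dicke gravity with a potential and conformally invariant matter has a known 1-parameter group of solution-generating symmetries. We determine all the invertible covariant maps between Brans-Dicke theories in which the new fields depend on the old ones and on any finite number of their derivatives. Neither a conformal ansatz nor invariance of the action is assumed. The complete group has three parameters {\em in vacuo}, four in electrovacuo and, for $\omega>-3/2$, five with a conformally coupled scalar. With a subluminal barotropic fluid, $\omega$ can be changed if and only if the fluid is radiation plus a constant vacuum energy. In (electro)vacuo we also treat maps without an inverse. Up to scalings, the Buchdahl-Schmidt duality is the only local symmetry of vacuum $f(R)$ gravity.
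\end{abstract}

\maketitle

\section{Introduction}

Scalar degrees of freedom accompany the metric in most extensions of General Relativity (GR), whether these are motivated by unification or by the acceleration of the universe. Brans-Dicke theory \cite{BD} is the standard setting in which to study them and, once a potential is allowed, it contains $f(R)$ gravity \cite{review}. Its field equations are hard to integrate, so transformations which turn one solution into another are of practical value.

Faraoni, \c{C}iftci, and Belknap-Keet \cite{FCB}, extending Ref.~\cite{Faraoni}, showed that
\be
\tilde g_{ab}=\phi^{2\alpha}g_{ab}\,,\qquad \tilde\phi=\phi^{1-2\alpha}\qquad(\alpha\neq1/2)
\label{old}
\ee
is such a transformation for any potential and for conformally invariant matter. It applies to every seed, whereas the methods behind many recent exact solutions require Killing vectors \cite{Killing}. Other transformations which apply to every seed are changes of conformal frame and reparametrizations of the scalars \cite{frames}, Bekenstein's map \cite{Bekenstein}, an $SL(2,\mathbb R)$ symmetry with a minimally coupled scalar \cite{Yazadjiev}, and a duality of $f(R)$ gravity \cite{Schmidt}. Each comes from a particular ansatz. Invertible field redefinitions can also be disformal and contain higher derivatives or curvature \cite{Babichev}, so there is much room for further symmetries. The closest completeness result known to us is that of Anderson and Torre \cite{AT}: the infinitesimal symmetries of any order of the vacuum Einstein equations are scalings and generalized diffeomorphisms. It does not cover a scalar field, matter, discrete maps, or maps between different theories.

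Here we find all the covariant finite symmetries of Brans-Dicke gravity, of any differential order and for any potential, {\em in vacuo} and with a Maxwell field, a fluid, or a scalar field as matter. The main new result is that the list is complete. Its entries are built from known ingredients, and they enlarge the group (\ref{old}) in every case. We borrow two ideas. The use of Penrose's exact sets \cite{PR} as coordinates on the space of solutions at a point comes from Ref.~\cite{AT}. The principle that an invertible transformation must respect characteristics is used, off shell, in Ref.~\cite{Babichev}. Conventions and geometrized units are those of Ref.~\cite{Wald}.

\section{Local symmetries of Brans-Dicke theory}
\label{sec:2}

\subsection{Theories and maps}

Consider
\be
S=\int d^4x\sqrt{-g}\left[\phi R-\frac{\omega}{\phi}\nabla^a\phi\nabla_a\phi-V+{\cal L}_{(m)}\right]
\ee
with $\phi>0$, $\omega\neq-3/2$, and $V(\phi)$ smooth. We distinguish four classes of theories.
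\begin{itemize}
\item[(V)] Vacuum.
\item[(M)] A Maxwell field, ${\cal L}_{(m)}=-F^{ab}F_{ab}$.
\item[(F)] A perfect fluid with 4-velocity $u^a$ and smooth equation of state $P(\rho)$. We assume $\rho+P>0$ and either $0<P'<1$ or $P'\equiv0$ (dust).
\item[(S)] A scalar field, ${\cal L}_{(m)}=-\nabla^a\psi\nabla_a\psi-\zeta R\psi^2$, with any constant $\zeta$ and any potential $V(\phi,\psi)$.
\end{itemize}
Let $\Phi=\phi-\zeta\psi^2$ in class S and $\Phi=\phi$ otherwise. The Einstein frame metric and potential are $\gamma_{ab}=\Phi g_{ab}$ and $U=V/\Phi^2$. The scalars $\sigma^I$ take values in a field space with metric $G_{IJ}$. In classes V, M, and F there is one scalar $\sigma=\ln\phi$, and $G=\omega+3/2$. In class S, $\sigma^I=(\phi,\psi)$ and
\be
G_{IJ}d\sigma^Id\sigma^J=\frac1\Phi\left(\frac{\omega}{\phi}\,d\phi^2+d\psi^2\right)+\frac32\,\frac{d\Phi^2}{\Phi^2}\,.
\label{G}
\ee
We work where $\Phi>0$ and $G_{IJ}$ is nondegenerate.

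From here to the end of Sec.~\ref{sec:6}, derivatives, curvature, and contractions refer to $\gamma_{ab}$. The gravitational equations are
\be
R_{ab}=G_{IJ}\nabla_a\sigma^I\nabla_b\sigma^J+M_{ab}+\Lambda\gamma_{ab}\,.
\label{einstein}
\ee
In classes V, S, and M one has $\Lambda=U/2$, with $M_{ab}=0$ in the first two and $M_{ab}=2F_{ac}F_b{}^c-\frac12\gamma_{ab}F^{cd}F_{cd}$ in the third. In class F, $M_{ab}=m_am_b$ and
\be
m_a=\sqrt{\frac{8\pi(\rho+P)}{\phi}}\,u_a\,,\quad \Lambda=\frac U2+\frac{4\pi(\rho-P)}{\phi^2}\,,
\label{m}
\ee
where $u_a$, $\rho$, and $P$ are the Jordan frame quantities. The scalar equation in this class is
\be
(2\omega+3)\Box\sigma=\frac{dU}{d\sigma}+\frac{8\pi T}{\phi^2}\,,\qquad T=3P-\rho\,.
\label{scalar}
\ee
Since $\phi$ and $m_a$ determine $\rho$ and $u_a$, we use $m_a$ as the fluid variable. The fluid equations express ${\cal A}^a\nabla_am$ in terms of $\sigma$, $\nabla\sigma$, and $m$, where the $4\times4$ matrices ${\cal A}^a$ satisfy
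\begin{align}
\det({\cal A}^ak_a)&\propto(\hat u^ck_c)^2\,a^{ab}k_ak_b\,,\label{det}\\
a^{ab}&=P'\gamma^{ab}-(1-P')\hat u^a\hat u^b\,.\label{sound}
\end{align}
Here $\hat u^a$ is the velocity normalized with $\gamma_{ab}$.

A {\em local map} from one theory to a second (tilded) theory of the same class gives the tilded fields at a point $x$ as smooth functions of the seed fields and finitely many of their derivatives at $x$. It must commute with diffeomorphisms preserving the orientations, and the tilded field equations must follow from those of the seed and their derivatives. As in Ref.~\cite{AT}, therefore, a solution means a formal Taylor series at $x$ which satisfies the field equations. The map need only be defined on a connected open set of solutions, in the topology given by finite truncations of the series. A {\em symmetry} is a local map which, on solutions, has a local inverse. The couplings, potentials, and equations of state of the two theories may all differ.

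\subsection{The complete list}
\label{sec:list}

Our main result is the following.

{\em For every symmetry there is a constant $c>0$ such that}
\be
\tilde g_{ab}=\Omega^2g_{ab}\,,\qquad\Omega^2=c\,\Phi/\tilde\Phi\,.
\label{R1}
\ee
{\em In classes V, M, and F there are also constants $b>0$ and $\alpha\neq1/2$ such that}
\be
\tilde\phi=b\,\phi^{1-2\alpha}\,,\qquad 2\tilde\omega+3=\frac{2\omega+3}{(1-2\alpha)^2}\,.
\label{R2}
\ee
{\em With $\mu\equiv c\,\Omega^{-4}$, the remaining relations are these.}
\begin{itemize}
\item[(V)] $\tilde V=\mu V$.
\item[(M)] $\tilde V=\mu V$ {\em and, for a constant $\theta$,}
\be
\tilde F=\sqrt c\,\left(F\cos\theta+{}^*\!F\sin\theta\right).
\label{R3}
\ee
\item[(F)] $\tilde u_a=\Omega u_a$ {\em and}
\be
\tilde\rho=\mu\rho+\nu,\;\;\tilde P=\mu P-\nu,\;\;\tilde V=\mu V-16\pi\nu.
\label{R4}
\ee
{\em Either $\alpha=0$ and $\nu$ is constant, or there are constants $B,\tilde B$ with $\nu=\tilde B-\mu B$ and}
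\be
P=(\rho-4B)/3\,,\qquad\tilde P=(\tilde\rho-4\tilde B)/3\,.
\label{R5}
\ee
\item[(S)] $\tilde V=\mu V$, {\em and $(\phi,\psi)\to(\tilde\phi,\tilde\psi)$ is a local isometry between the field space metrics (\ref{G}).}
\end{itemize}
{\em Conversely, all these maps are symmetries.}

The relations are understood on the range of field values covered by the map. The group (\ref{old}) is the case $b=c=1$, $\theta=B=\tilde B=\nu=0$.

A solution-generating technique need not be invertible. For instance, one can take four scalar invariants of the seed as coordinates and write any fixed solution in them. Call a local map {\em degenerate} if any five scalar invariants of the generated solution are functionally dependent, as functions of the Taylor coefficients of the seed. If four such invariants can serve as coordinates, this says that the generated solution does not depend on the seed. Our second result is:

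{\em In classes V and M, near each solution in an open dense subset of its domain, any local map is either degenerate or one of the symmetries above.}

Sections~\ref{sec:3}--\ref{sec:6} contain the proofs.

\section{Free data at a point}
\label{sec:3}

Fix an orthonormal frame at $x$ and let $Z_n$ list the components of
\be
\nabla^n\sigma^I,\quad\nabla^{n-1}F,\quad\nabla^{n-1}m,\quad\nabla^{n-2}C\,,
\ee
where $C$ is the Weyl tensor. Absent fields and negative exponents are omitted. By Eq.~(\ref{einstein}), the $Z_n$ determine the solution in normal coordinates. The components of a covariant local tensor $J$ are therefore functions of $Z_0,\dots,Z_n$ for some $n$. We then say that $J$ has {\em order} $n$ (meaning at most $n$), and order $-1$ means constant. The data $Z_0$ and $Z_1$ range over open sets. We now show that, for $n\geq2$ and given lower data, $Z_n$ ranges over an affine space whose directions are spanned by plane waves.

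Write $F=dA$ and solve the field equations by Taylor expansion. Step $n\geq 2$ determines the terms of degree $n$ in $\gamma_{ab}$, $\sigma^I$, $A_a$ and those of degree $n-1$ in $m_a$. These unknowns satisfy the flat space linearized Einstein, wave, Maxwell, and fluid equations. The four systems are decoupled, have coefficients frozen at $x$, and have polynomial sources fixed by the earlier steps.

The wave and fluid equations can be solved for their highest time derivatives, so they have polynomial solutions for any source. The Einstein and Maxwell sources are divergence-free, by the earlier steps and the identities $\nabla^a(R_{ab}-\frac12R\gamma_{ab})=0$ and $\nabla^a\nabla^bF_{ab}=0$. For the Maxwell equation, first solve the wave equation for $A_a$ with the given source. Then $\partial^aA_a$ solves the homogeneous wave equation. It can be cancelled by adding a homogeneous solution to $A_0$, because $\partial_t$ is onto on polynomial solutions of the wave equation. The trace-reversed metric perturbation is treated in the same way, correcting first its $0i$ components and then its $00$ component.

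No step is obstructed, so the truncated solutions form a tower of affine bundles. The linearized equations have the same triangular structure, and their solutions are exactly the tangent vectors to this tower. In particular, the linearization of a local map takes linearized solutions to linearized solutions.

The freedom in $Z_n$ comes from the homogeneous solutions at step $n$. For a massless field of helicity $j=0,1,2$, their gauge-invariant content is a totally symmetric spinor with $n+j$ unprimed and $n-j$ primed indices \cite{PR}. Such spinors are spanned by the products $o^{n+j}\bar o^{\,n-j}$. In tensor form these are the variations
\begin{align}
\delta_n(\nabla^n\sigma^I)&=s^I k^{\otimes n}\,,\nonumber\\
\delta_n(\nabla^{n-1}F)&=k^{\otimes(n-1)}\otimes(k\wedge e)\,,\label{waves}\\
\delta_n(\nabla^{n-2}C_{abcd})&=2\,k^{\otimes(n-2)}\,k_{[a}h_{b][c}k_{d]}\,,\nonumber
\end{align}
with $k$ real and null, $e^ak_a=0$, $h_{ab}k^b=0$, and $h^a{}_a=0$. For the fluid we add
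\be
\delta_n(\nabla^{n-1}m)=k^{\otimes(n-1)}\otimes y\,,\qquad{\cal A}^ak_a\,y=0\,.
\label{fwaves}
\ee
If $P'>0$, each spatial wave vector $\vec k\neq0$ in the rest frame carries two sound waves and two vorticity waves, whose polarizations $y$ form a basis. The functions $(\vec k\cdot\vec x)^{n-1}y$ then span all homogeneous initial data of degree $n-1$, so the waves (\ref{fwaves}) span the fluid data. The same formulae span the variations of $Z_0$ and $Z_1$.

Let $\delta_nJ$ be the derivative of $J$ along one of these variations of $Z_n$, at fixed lower data. If $J$ has order $n$, the chain rule shows that $\nabla J$ has order $n+1$ and that
\be
\delta_{n+1}(\nabla_aJ)=k_a\,\delta_nJ\,,
\label{rule}
\ee
with the same wave on both sides. If $\delta_nJ=0$ for all waves, then $J$ locally has order $n-1$. By induction, a local scalar with $\nabla_aJ\equiv0$ is constant.

For dust, the waves (\ref{fwaves}) have $\hat u^ak_a=0$ and miss the longitudinal velocity. Let $y$ be the density polarization, and choose a longitudinal velocity $y'$ so that ${\cal A}^a(k_a+\epsilon\hat u_a)(y+\epsilon y')=O(\epsilon^2)$. The $\epsilon$-derivative of (\ref{fwaves}) at $\epsilon=0$ is the missing variation $\delta'_n$. It obeys
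\be
\delta'_{n+1}(\nabla_aJ)=k_a\delta'_nJ+\hat u_a\delta_nJ\,,
\label{dust}
\ee
which reduces to (\ref{rule}) once $\delta_nJ=0$ is known.

\section{Preservation of the light cone}
\label{sec:4}

We now show that a symmetry must be conformal. The tool is the family of formal high-frequency perturbations \cite{WKB}
\be
\mbox{e}^{\lambda\Theta}\lambda^p\sum_{j\geq0}\lambda^{-j}\Psi_j\,,\qquad k_a=\nabla_a\Theta\,,\quad\Theta(x)=0\,,
\label{wkb}
\ee
where the integer $p$ is called the degree. A linear differential operator maps such a series to another with the same phase. Equations hold power by power in $\lambda$, so convergence plays no role.

\subsection{Waves of the seed}
\label{sec:seedwaves}

Given a null covector $k$ at $x$, extend it to a solution of $k^ak_a=0$. We construct linearized solutions of degree $0$ with any leading polarization $(h_{ab},s^I,e_a)$ allowed in (\ref{waves}).

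Let $Y=(\delta\gamma_{ab},\delta\sigma^I,\delta A_a)$ and $y=\delta m$. Reduce the linearized equations with the gauge conditions
\be
D_b\equiv\nabla^a\delta\gamma_{ab}-\tfrac12\nabla_b\delta\gamma^a{}_a=0\,,\quad D\equiv\nabla^a\delta A_a=0\,.
\ee
The reduced equations give $\Box Y$ and ${\cal A}^a\nabla_ay$ as linear combinations of $\nabla Y$, $Y$, and $y$. Inserting (\ref{wkb}) yields
\begin{align}
(2k^a\nabla_a+{\cal M})Y_j&=\mbox{terms in }Y_{j-1},\,y_{j-1}\,,\\
{\cal A}^ak_a\,y_j&=\mbox{terms in }Y_j,\,Y_{j-1},\,y_{j-1}\,,
\end{align}
for some matrix ${\cal M}$. The first equation determines $Y_j$ from arbitrary data on a hypersurface $\Sigma$ through $x$ transverse to $k^a$. The second determines $y_j$, since (\ref{det}) is nonzero for null $k$ when $P'<1$.

The coefficient of $\lambda^{1-j}$ in $D$ is $k^a(\delta A_j)_a+\nabla^a(\delta A_{j-1})_a$. It can be set to zero on $\Sigma$ by the choice of data for $Y_j$, and the same holds for $D_b$. The two differential identities used in Sec.~\ref{sec:3} give $\Box D=0$ and, once $D=0$, $\Box D_b+R_b{}^aD_a=0$. A leading nonzero coefficient of $D$ or $D_b$ would then solve a homogeneous transport equation with zero data on $\Sigma$, which is impossible. Both gauge conditions hold, and the series solves the full linearized equations.

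\subsection{Non-characteristic phases}
\label{sec:nonchar}

Suppose that, at $x$, $\tilde\gamma^{ab}k_ak_b\neq0$ and, in class F, $\det(\tilde{\cal A}^ak_a)\neq0$. We claim that every linearized solution (\ref{wkb}) of the tilded theory is pure gauge. That is, it is the Lie derivative of the background along a vector field $v$ of the form (\ref{wkb}).

Choose $p$ so that $\delta\tilde\gamma$ and $\delta\tilde\sigma$ have degree at most $p$, while $\delta\tilde F$ and $\delta\tilde m$ have degree at most $p+1$. Call the corresponding coefficients $h,s,f,y$. With contractions taken using $\tilde\gamma_{ab}$, the terms in $\lambda^{p+2}$ are
\begin{align}
&k^2h_{ab}-2k_{(a}h_{b)c}k^c+k_ak_bh^c{}_c=0\,,\qquad k^2s^I=0\,,\nonumber\\
&k\wedge f=0\,,\qquad k^af_{ab}=0\,,\qquad\tilde{\cal A}^ak_a\,y=0\,.
\end{align}
Hence $s=f=y=0$ and $h_{ab}=2k_{(a}v_{b)}$ for some $v_b$. Subtracting the Lie derivative along $\mbox{e}^{\lambda\Theta}\lambda^{p-1}v^a$ lowers $p$ by one. Iteration proves the claim.

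\subsection{Comparison of the cones}

Consider a symmetry and a seed wave whose amplitude $h_{ab}$ does not vanish on the vectors orthogonal to $k$. This wave is not pure gauge, because a pure gauge amplitude has the form $k_{(a}v_{b)}$. If $k$ were non-characteristic for the tilded theory, the image of the wave would be a Lie derivative. By covariance, the inverse map would send it back to a Lie derivative of the seed, which is a contradiction.

Every null covector of $\gamma^{ab}$ is therefore characteristic for the tilded theory. The irreducible polynomial $\gamma^{ab}k_ak_b$ must divide the tilded characteristic polynomial, so $\gamma^{ab}$ is a positive multiple of $\tilde\gamma^{ab}$ or, for a fluid with $\tilde P'>0$, of $\tilde a^{ab}$. Exchanging the two theories, $\tilde\gamma^{ab}$ is a positive multiple of $\gamma^{ab}$ or of $a^{ab}$.

Suppose that the metrics are not proportional. Let ${\cal C}(q)$ be the set of covectors on which a quadratic form $q$ is negative. Equation~(\ref{sound}) gives
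\be
{\cal C}(\gamma)\subsetneq{\cal C}(a)={\cal C}(\tilde\gamma)\subsetneq{\cal C}(\tilde a)={\cal C}(\gamma)\,,
\ee
which is absurd. We conclude that
\be
\tilde\gamma_{ab}=w^{-2}\gamma_{ab}
\label{conf}
\ee
for a positive local scalar $w$, which may still depend on derivatives of any order.

\section{Elimination of the derivatives}
\label{sec:5}

Let $\doteq$ denote equality up to a multiple of $\gamma_{ab}$. Under (\ref{conf}) one has $\tilde R_{ab}\doteq R_{ab}+2w^{-1}\nabla_a\nabla_bw$ \cite{Wald}. Equation~(\ref{einstein}) for the two theories then gives
\begin{align}
\frac2w\nabla_a\nabla_bw\doteq{}&\tilde G_{IJ}\nabla_a\tilde\sigma^I\nabla_b\tilde\sigma^J+\tilde M_{ab}\nonumber\\
&-G_{IJ}\nabla_a\sigma^I\nabla_b\sigma^J-M_{ab}\,.
\label{master}
\end{align}
Call a solution generic if the covectors $p^I=d\tilde\sigma^I$, together with $\tilde m$ in class F, are linearly independent, and if $\tilde F\neq0$ in class M. These conditions are open and dense in the tilded theory. A symmetry is a homeomorphism between open sets of solutions, so they are also open and dense among the seeds.

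\subsection{An algebraic property}
\label{sec:alg}

At a generic solution consider the equation
\be
q\,k_ak_b+q_I\,k_{(a}p^I_{b)}+W_{ab}\doteq0\,.
\label{alg}
\ee
Here $W_{ab}=0$ in classes V and S, and $W_{ab}=\tilde m_{(a}z_{b)}$ in class F. In class M, $W_{ab}=f_{(a}{}^c\tilde F_{b)c}$, where $f=k\wedge e$, $k$ is null, and $e^ak_a=0$. Assume that $k$ lies outside the span of the $p^I$ (and $\tilde m$) and is not a principal null direction of $\tilde F$. We show that $q$, $q_I$, $z$, and $f$ all vanish. Put $\ell=qk+q_Ip^I$.

If $W_{ab}=0$, the left-hand side vanishes on a hyperplane. A Lorentzian metric vanishes on no subspace of dimension two or more, so the multiple of $\gamma_{ab}$ is zero. Then $\ell=0$ and $q=q_I=0$.

In class F, the left-hand side vanishes on the 2-plane annihilated by $k$ and $\tilde m$, so $k_{(a}\ell_{b)}=-\tilde m_{(a}z_{b)}$. Unique factorization of polynomials makes $\ell$ proportional to $\tilde m$. Since $k$, $p$, and $\tilde m$ are independent, $q=q_I=0$, and then $z=0$.

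In class M, restrict (\ref{alg}) to vectors orthogonal to $k$ and let $E_a=\tilde F_{ab}k^b$. On the two-dimensional screen $k^\perp/k$, the tensor $e_{(a}E_{b)}$ must be a multiple of the positive definite metric. A product of two linear forms is never definite, so this tensor is zero. Now $E\neq0$ on the screen, because $k$ is not principal. Hence $e\propto k$ and $f=0$, which brings us back to the first case.

\subsection{Lowering the order}

For $n$ large enough, $w$ has order $n-2$, $\tilde\sigma^I$ has order $n-1$, and $\tilde F$ or $\tilde m$ has order $n$. We show that if this holds for some $n\geq2$, it holds for $n-1$.

Apply $\delta_n$ to Eq.~(\ref{master}). The untilded terms on the right have order $1$ and do not vary, and neither do $w$ and $\tilde\sigma^I$. By (\ref{rule}) the result has the form (\ref{alg}), with
\begin{align}
q&=-2w^{-1}\delta_{n-2}w\,, & q_I&=2\tilde G_{IJ}\,\delta_{n-1}\tilde\sigma^J\,,\nonumber\\
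z&=2\,\delta_n\tilde m\,, & f&=4w^2\,\delta_n\tilde F\,.
\label{qs}
\end{align}
To check the form of $f$, note that conformal invariance makes $\tilde F$ satisfy the Maxwell equations of $\gamma_{ab}$. Applying $\delta_{n+1}$ to them gives $k\wedge f=0$ and $k^af_{ab}=0$, as required.

The covectors $k$ of each family of waves fill a three-dimensional cone or hyperplane. Those excluded in Sec.~\ref{sec:alg} form a set of dimension at most two. The quantities (\ref{qs}) thus vanish for a dense set of waves at generic solutions and, by continuity, for all waves at all solutions. For dust, Eq.~(\ref{dust}) now allows the same argument to be repeated with $\delta'_n$. By Sec.~\ref{sec:3}, all three orders drop by one.

The induction ends at $n=1$. Therefore $w^{-2}=c$ is constant, which is Eq.~(\ref{R1}). Moreover, $\tilde\sigma^I$ depends only on the $\sigma^J$, while $\tilde F$ and $\tilde m$ have order $1$. Equation~(\ref{master}) becomes
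\be
\Delta_{IJ}\nabla_a\sigma^I\nabla_b\sigma^J+\tilde M_{ab}-M_{ab}\doteq0\,,
\label{last}
\ee
where $\Delta_{IJ}(\sigma)$ is the pullback of $\tilde G_{IJ}$ minus $G_{IJ}$.

Finally, apply $\delta_1$ for a purely scalar wave, which leaves $M_{ab}$ unchanged. We obtain (\ref{alg}) once more, now with $p^I=d\sigma^I$ and $q_I=2\Delta_{IJ}s^J$. Hence
\be
\Delta_{IJ}=0\,,\qquad\tilde M_{ab}\doteq M_{ab}\,.
\label{iso}
\ee

\section{The symmetries in each class}
\label{sec:6}

\subsection{Vacuum and scalar matter}

Equation~(\ref{iso}) states that the scalars transform by a local isometry. For one scalar it reads $(2\tilde\omega+3)(d\tilde\sigma/d\sigma)^2=2\omega+3$, which integrates to (\ref{R2}) in classes V, M, and F. Since $\tilde R_{ab}=R_{ab}$, Eq.~(\ref{einstein}) gives $c\,\tilde U=U$ in classes V and S, that is, $\tilde V=\mu V$. Conversely, these transformations multiply the Einstein frame action by the constant $c$, so they are symmetries.

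\subsection{Electrovacuum}

Both $M_{ab}$ and $\tilde M_{ab}$ are trace-free. They are therefore equal, and again $\tilde V=\mu V$. The forms $\tilde F/\sqrt c$ and $F$ have the same stress-energy tensor, so they differ by a duality rotation through a local angle $\theta$ \cite{MW}. With ${\cal F}=F+i\,{}^*\!F$, the two sets of Maxwell equations give $d\theta\wedge{\cal F}=0$. For non-null $F$ one has ${\cal F}\wedge{\cal F}\neq0$, so $d\theta=0$ and $\theta$ is constant. Equation~(\ref{R3}) extends to null fields by continuity. Conversely, the factor $\sqrt c$ scales the Maxwell action by $c$, and a constant duality rotation preserves the field equations.

\subsection{Perfect fluids}

The tensor $\tilde m_a\tilde m_b-m_am_b$ has rank at most two, so (\ref{iso}) forces it to vanish. With both velocities future-directed, $\tilde m_a=m_a$, and Eq.~(\ref{einstein}) gives $c\tilde\Lambda=\Lambda$. By (\ref{m}) these relations are $\tilde u_a=\Omega u_a$ and
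\begin{align}
\tilde\rho+\tilde P&=\mu(\rho+P)\,,\\
\tilde V+8\pi(\tilde\rho-\tilde P)&=\mu\left[V+8\pi(\rho-P)\right].
\end{align}
They are equivalent to (\ref{R4}), where $\nu=(\mu V-\tilde V)/16\pi$ depends on $\phi$ alone. In particular, $\tilde T=\mu T-4\nu$.

Let $\kappa=1-2\alpha$ and $N(\sigma)=\nu/(\mu\phi^2)$, so that $c\,\tilde U=U-16\pi N$. The tilded version of Eq.~(\ref{scalar}) becomes
\be
(2\omega+3)\Box\sigma=\frac{d(U-16\pi N)}{d\sigma}+8\pi\kappa\left(\frac{T}{\phi^2}-4N\right).
\ee
Subtracting Eq.~(\ref{scalar}), we find
\be
(\kappa-1)\,\frac{T(\rho)}{\phi^2}=4\kappa N+2\,\frac{dN}{d\sigma}\,,
\ee
in which $\rho$ and $\sigma$ vary independently. If $\kappa=1$, then $\mu$ is constant and $N\propto\phi^{-2}$, so $\nu$ is constant. If $\kappa\neq1$, then $T$ is a constant, say $-4B$. The inverse map likewise gives $\tilde T=-4\tilde B$. This proves (\ref{R5}) and $\nu=\tilde B-\mu B$.

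For the converse, the first case consists of constant rescalings and a transfer of vacuum energy between the fluid and the potential. In the second case, moving $B$ into the potential leaves a radiation fluid of density $\rho-B$, and the map is (\ref{old}) followed by constant rescalings.

Thus $\omega$ can change only for the equation of state (\ref{R5}), which is that of the bag model of quark matter. For dust, polytropes, or any other fluid of class F, only the maps with $\alpha=0$ exist, however many derivatives are allowed.

\subsection{Maps without an inverse}

Consider any local map in class V or M. Suppose first that $\tilde\gamma_{ab}$ is not proportional to $\gamma_{ab}$ at some solution, which is an open condition. A dense set of null covectors of $\gamma^{ab}$ is then non-characteristic for the tilded theory. By Sec.~\ref{sec:nonchar}, the corresponding seed waves have pure gauge images.

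Take five scalar invariants $J_i$ of the generated solution. Choose numbers $c_i$, not all zero, with $\sum_ic_i\nabla_aJ_i=0$ at $x$. The linear functional $\vartheta=\sum_ic_i\,\delta J_i$ of the variations of the seed data vanishes on these waves, since for them $\delta J_i=v^a\nabla_aJ_i$. If $\vartheta\neq0$, let $n$ be the highest level of free data on which it depends. On a wave of Sec.~\ref{sec:seedwaves}, $\delta Z_j$ equals $\lambda^j$ times (\ref{waves}), plus lower powers of $\lambda$. The coefficient of $\lambda^n$ then shows that $\vartheta$ annihilates a dense set of the variations (\ref{waves}) at level $n$. These span that level, a contradiction. Hence $\vartheta=0$, and the map is degenerate.

It remains to consider an open set on which (\ref{conf}) holds. Section~\ref{sec:5} used invertibility only to ensure that $d\tilde\sigma$ and $\tilde F$ are generically nonzero. If either vanishes on an open set, the induction proceeds there without that term and still gives (\ref{last}). The case $\tilde F\equiv0$ is then impossible in class M, because $M_{ab}$ varies independently of $\nabla\sigma$. If $d\tilde\sigma\equiv0$, then $\Delta=-G\neq0$, which contradicts the step leading to (\ref{iso}). The map is therefore on the list, and both results of Sec.~\ref{sec:list} are proved.

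\section{Generating solutions with a conformally coupled scalar}
\label{sec:7}

We now make the group explicit for $\zeta=1/6$ and $\omega,\tilde\omega>-3/2$. This matter is conformally invariant, so it falls within the scope of Ref.~\cite{FCB}. Following the Weyl-invariant formulations of Ref.~\cite{Weyl}, define
\be
X^\pm=\phi^{(1\pm\beta)/2},\quad X^0=\frac{\psi}{\sqrt6}\,,\quad\beta=\sqrt{\frac{2\omega+3}{3}}\,,
\ee
and $\langle X,X\rangle=X^+X^--(X^0)^2$. Then
\be
\langle X,X\rangle=\Phi\,,\qquad-6\langle dX,dX\rangle=\frac\omega\phi\,d\phi^2+d\psi^2\,.
\ee
The metric (\ref{G}) equals $-6\langle d\hat X,d\hat X\rangle$, where $\hat X=X/\sqrt\Phi$. The field space is thus the hyperbolic plane of curvature $-1/6$ for every such $\omega$, and its local isometries are the elements $L$ of the orthochronous Lorentz group $O^+(1,2)$. With $X'=LX$, the symmetries are exactly
\begin{align}
\tilde\phi&=\left(\frac{X'^+}{X'^-}\right)^{1/\tilde\beta}, & \tilde\psi&=X'^0\sqrt{\frac{6\tilde\phi}{X'^+X'^-}}\,,\nonumber\\
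\Omega^2&=\frac{c\,X'^+X'^-}{\tilde\phi}\,, & \tilde V&=c\,\Omega^{-4}V\,.
\label{five}
\end{align}
The five parameters are $\tilde\beta$, $c$, and the three in $L$. The transformations (\ref{old}) have $c=1$, with $L$ either the identity or the exchange $X^+\leftrightarrow X^-$.

Unlike (\ref{old}), the full group creates matter from a vacuum seed. Take $\psi=0$, $c=1$, and the null rotation
\begin{align}
X'^+&=X^+\,,\qquad X'^0=X^0+aX^+\,,\nonumber\\
X'^-&=X^-+2aX^0+a^2X^+\,.
\end{align}
Writing $\chi=\phi^\beta$, every vacuum solution yields the family
\begin{align}
\tilde\phi&=\left(\frac{\chi}{1+a^2\chi}\right)^{1/\tilde\beta},\qquad\tilde\psi=a\sqrt{\frac{6\chi\tilde\phi}{1+a^2\chi}}\,,\nonumber\\
\tilde g_{ab}&=\chi^{-1/\tilde\beta}\left(1+a^2\chi\right)^{1+1/\tilde\beta}\phi\,g_{ab}\,,
\label{family}
\end{align}
with parameters $a$ and $\tilde\beta$. The seed needs no Killing vector.

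As a check, consider the spatially flat cosmology with $V=0$, $\chi=\eta$, and $\phi\,ds^2=\eta(-d\eta^2+d\vec x^{\,2})$. Equation~(\ref{family}) gives the scale factor
\be
\tilde S^2=\eta^{1-1/\tilde\beta}\left(1+a^2\eta\right)^{1+1/\tilde\beta}
\ee
and $\tilde S\tilde\psi=\sqrt6\,a\eta$. The latter solves the flat wave equation, as it must. At late times $\tilde\phi$ tends to a constant and $\tilde S\propto\eta$, which is the familiar behavior of a Brans-Dicke universe filled with radiation. From the same seed, (\ref{old}) produces only powers of $\eta$.

The group also reaches matter which is not conformally invariant. For $\tilde\omega=0$, the action written in terms of $(\tilde\Phi,\tilde\psi)$ is that of a Brans-Dicke field $\tilde\Phi$ and a minimally coupled scalar, whose stress-energy tensor has nonzero trace. By contrast, no symmetry changes $\omega$ if the scalar is minimally coupled in both theories, because for $\zeta=0$ the metric (\ref{G}) has curvature $-1/(4\omega+6)$. For $\omega>-3/2$ its isometries are the transformations found by Yazadjiev \cite{Yazadjiev}. Our result shows that, together with the scaling by $c$, they exhaust the symmetries.

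\section{$f(R)$ gravity}

Where $f'>0$ and $f''\neq0$, vacuum $f(R)$ gravity is the theory of class V with $\omega=0$, $\phi=f'(R)$, and $V=\phi R-f$ \cite{review}. This correspondence and its inverse are local. Section~\ref{sec:list} therefore applies to any map between $f(R)$ theories in which $\tilde g_{ab}$ is built from $g_{ab}$, its curvature, and finitely many derivatives of the curvature.

With $\omega=\tilde\omega=0$, Eq.~(\ref{R2}) leaves only $\alpha=0$ and $\alpha=1$. Up to the scalings $b$ and $c$, the only nontrivial symmetry is $\tilde g_{ab}=f'^2g_{ab}$, with $\tilde V(\tilde\phi)=\tilde\phi^4V(1/\tilde\phi)$. From $\tilde R=d\tilde V/d\tilde\phi$ and $\tilde f=\tilde\phi\tilde R-\tilde V$ one finds
\be
\tilde R=\frac{3Rf'-4f}{f'^3}\,,\qquad\tilde f=\frac{2Rf'-3f}{f'^4}\,,
\ee
which defines $\tilde f(\tilde R)$ wherever $d\tilde R/dR\neq0$.

This is the duality found by Buchdahl for $f=R^2$ and by Schmidt in general \cite{Schmidt}. It answers the existence question which Ref.~\cite{FCB} settled only for power laws. What is new here is uniqueness: there is no other symmetry of any order, conformal or not, and any other local map is degenerate.

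\section{Conclusions}

We have determined the complete group of local covariant symmetries of Brans-Dicke gravity, for any potential, {\em in vacuo} and with three kinds of matter. High-frequency waves force every symmetry to be conformal, and the trace-free gravitational equations then remove all dependence on derivatives. The 1-parameter group of Ref.~\cite{FCB} extends to three parameters {\em in vacuo}, four in electrovacuo, and five with a conformally coupled scalar, and it extends no further. For subluminal barotropic fluids, conformal invariance up to a constant vacuum energy is necessary as well as sufficient for changing $\omega$.

Every symmetry preserves the Einstein frame metric up to a constant factor. In (electro)vacuo, a nondegenerate covariant technique which produces a different Einstein frame geometry must therefore be nonlocal or restricted to special seeds, as the methods of Ref.~\cite{Killing} are.

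The analysis does not cover $\omega=-3/2$, fluids with $P'=1$, or mixtures of several kinds of matter. Nor does it cover infinitesimal symmetries whose flows are not local maps, or dualities which move spacetime points or introduce torsion \cite{dRT}.

\end{document}
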